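\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\fldim}{\operatorname{fldim}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\FLD}{\operatorname{FLD}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Fractional local dimension of two layers]{Fractional local dimension of any two layers of the Boolean lattice, and a linear lower bound for its local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(k,\ell;n)$ be the poset of $k$-element and $\ell$-element subsets of $[n]$. Smith and Trotter determined its fractional local dimension when $k=1$, $\ell$ is fixed and $n\to\infty$. We determine it up to an absolute constant factor for all $k$, $\ell$ and $n$. We also determine it asymptotically when $\ell/k\to\infty$, $n-\ell\to\infty$ and $k\le n-\ell$. The same method shows that the Boolean lattice of order $n$ has fractional local dimension at least $n/\sqrt{27}-1$. Its local dimension is therefore $\Theta(n)$. This improves the lower bound $\Omega(n/\log n)$ and disproves a conjecture of Lewis.
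\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial linear extension} (ple) of a finite poset $P$ is a linear extension of a subposet of $P$. A \emph{fractional local realizer} gives each ple $M$ a weight $w(M)\ge0$, subject to one requirement: whenever $X\not>Y$ in $P$, the ple's that contain $X$ and $Y$ and have $X\le Y$ must have total weight at least $1$. The \emph{load} of an element is the total weight of the ple's containing it.

The \emph{fractional local dimension} $\fldim(P)$ is the least possible maximum load \cite{ST}. If only the weights $0$ and $1$ are allowed, the least maximum load is Ueckerdt's \emph{local dimension} $\ldim(P)$, and the least average load is the \emph{relative dimension} $\rdim(P)$ of \cite{DHMST}. Clearly $\fldim(P)\le\ldim(P)$. Both $\fldim$ and $\ldim$ are monotone under taking subposets and invariant under duality.

Let $\cB_n$ be the lattice of subsets of $[n]$. For $1\le k<\ell<n$, let $P(k,\ell;n)$ be its subposet of $k$-sets and $\ell$-sets. We write $\fldim(k,\ell;n)$ and $\ldim(k,\ell;n)$ for its parameters. Throughout,
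\[
s=\ell-k,\qquad m=n-\ell .
\]
Complementation exchanges $k$ and $m$, so there is no loss in assuming $k\le m$.

\subsection*{Previous results}
The main theorem of Smith and Trotter \cite[Theorem 2.1]{ST} gives the exact value of
\[
\FLD(d)=\lim_{n\to\infty}\fldim(1,d;n)
\]
as the smaller of two explicit constants. This value is asymptotic to $d/\ln d$. More generally, put $\FLD(k,d)=\lim_{n\to\infty}\fldim(k,d;n)$. Monotonicity and the standard bound \eqref{eq:lex} below give
\[
\FLD(s+1)\le\FLD(k,k+s)\le s+2,
\]
which leaves a logarithmic gap. We know of no sharper estimate for $k\ge2$ in the literature.

For local dimension, Kim et al.\ \cite{Kim} proved $\ldim(\cB_n)=\Omega(n/\log n)$. This was improved to $(1-o(1))n/\log_2n$ in \cite{Dam,Lewis}. Lewis \cite{Lewis} proved $\ldim(1,\lfloor n/2\rfloor;n)\sim n/\log_2n$ and $\ldim(k,\ell;n)\le\max\{k,m\}+2$. He conjectured that $\ldim(\cB_n)=\Theta(n/\log n)$ \cite[Conjecture 1]{Lewis}. Hodor and Sordyl \cite{HS} proved $\ldim(\cB_n)\le\lceil5n/7\rceil$.

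In September 2026, D\"urrschnabel, Hodor, Micek, Stumme and Trotter \cite{DHMST} recorded $\Omega(n/\log n)$ as the best known lower bound on $\ldim(\cB_n)$. They also proved $\rdim(\cB_n)=\Omega(\log\log n/\log\log\log n)$.

\subsection*{New results}
Our first theorem removes both restrictions in the Smith--Trotter theorem, namely $k=1$ and $n\to\infty$.

\begin{theorem}\label{thm:order}
Let $1\le k<\ell<n$ with $k\le m$, and put
\[
F=\frac{m\ln(1+s/m)}{\ln(2+s/k)}.
\]
Then $F\ge1/2$ and
\[
F/6\ \le\ \fldim(k,\ell;n)\ \le\ 8F+3 .
\]
Moreover, for each fixed $\gamma>0$ we have $\ldim(k,\ell;n)=\Theta_\gamma(F)$ whenever $s\ge\gamma n$.
\end{theorem}

When $\ell/k$ is large we obtain sharp constants. Put
\[
\kappa=k/n,\qquad \sigma=m/n,\qquad \rho=\ell/k .
\]
For $k\le m$, let $j\ge1$ be the largest integer with $j\kappa\le\sigma^j$, and let
\[
\delta=\frac{\sigma^{j+1}}{(j+1)\kappa}\in(0,1).
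\]

\begin{theorem}\label{thm:sharp}
Let $k,\ell,n$ vary in any way such that $k\le m$, $m\to\infty$ and $\rho\to\infty$.
\begin{enumerate}
\item[(a)] We have $\fldim(k,\ell;n)\sim m/(j+\delta)$.
\item[(b)] If $\ln(n/m)=o(\ln\rho)$, then $\fldim(k,\ell;n)\sim m\ln(n/m)/\ln\rho$.
\item[(c)] If $\ell/n\to0$, then
\[
\fldim(k,\ell;n)=\frac{m\ln(n/m)}{\ln\rho-\ln\ln\rho+1+o(1)} .
\]
\end{enumerate}
In particular, uniformly in $k$, as $d/k\to\infty$,
\begin{equation}\label{eq:FLD}
\FLD(k,d)=\frac{d}{\ln(d/k)-\ln\ln(d/k)+1+o(1)} .
\end{equation}
\end{theorem}

For example, $\fldim(1,\lfloor n/2\rfloor;n)\sim n/(2\log_2n)$, which is half of Lewis's value for local dimension.

For $k=1$, formula \eqref{eq:FLD} corrects \cite[Proposition 2.3]{ST}, where the term $+1$ is missing. The table in \cite{ST} supports the correction: for $d=10^6$ it gives $d/\FLD(d)\approx12.12$, whereas $\ln d-\ln\ln d\approx11.19$.

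The logarithmic saving in Theorem~\ref{thm:order} disappears once $k$ is comparable with $s$. This settles the order of growth for the whole lattice.

\begin{theorem}\label{thm:cube}
For every $n$,
\[
\ldim(\cB_n)\ge\fldim(\cB_n)\ge\frac{n}{\sqrt{27}}-1 .
\]
Hence both parameters are $\Theta(n)$, and Lewis's conjecture is false. Also $\rdim(\cB_n)\ge(1-o(1))\sqrt{n/(2\pi)}$.
\end{theorem}

Finally, we give the Smith--Trotter theorem an explicit error term.

\begin{proposition}\label{prop:rate}
For all $n>d\ge2$, we have $(1-d/n)\FLD(d)\le\fldim(1,d;n)\le\FLD(d)$.
\end{proposition}

We do not determine the leading constant when $\ell/k$ is bounded, nor the exact value of $\FLD(k,d)$ for $k\ge2$.

The proofs are self-contained. From now on $f=\fldim(k,\ell;n)$.

\section{Lower bounds}

The idea is to examine a ple from the edges of the cube between two intermediate layers. Conditioning on such an edge resembles the conditioning in Razborov's lower bound for set disjointness \cite{Raz}. The linear order of the ple makes certain families nested, and this forces their sizes to decay geometrically.

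\subsection{The key lemma}
Fix a fractional local realizer $w$ of $P(k,\ell;n)$. Let $\mu_k$ and $\mu_\ell$ be the average loads on the two layers. Fix an integer $h$ with $k<h\le\ell$, and put
\[
g=n-h+1,\qquad \theta=k/h<1,\qquad \tau=m/g<1 .
\]
An \emph{edge} is a pair $e=(U,W)$ with $U\subset W\subseteq[n]$, $|U|=h-1$ and $|W|=h$. Its \emph{direction} is the point of $W\setminus U$. Each $W$ lies in $h$ edges and has $\binom hk$ subsets of size $k$. Each $U$ lies in $g$ edges and has $\binom gm$ supersets of size $\ell$.

For a ple $M$ and an edge $e=(U,W)$ with direction $i$, define:
\begin{itemize}
\item $a_M(W)$, the fraction of the $k$-subsets of $W$ that belong to $M$;
\item $b_M(U)$, the fraction of the $\ell$-supersets of $U$ that belong to $M$;
\item $\cX_M(e)$, the family of $k$-subsets of $W$ that belong to $M$ and lie strictly above every $k$-subset of $U$ in $M$;
\item $\cY_M(e)$, the family of $\ell$-supersets of $U$ that belong to $M$ and lie strictly below every $\ell$-superset of $W$ in $M$.
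\end{itemize}
No set lies strictly above or below itself. So every member of $\cX_M(e)$ contains $i$, and every member of $\cY_M(e)$ omits $i$. Put
\[
x_M(e)=|\cX_M(e)|\Big/\binom hk,\qquad y_M(e)=|\cY_M(e)|\Big/\binom gm .
\]

\begin{lemma}\label{lem:key}\leavevmode
\begin{enumerate}
\item[(i)] For every edge $e$, we have $\sum_Mw(M)\,x_M(e)\,y_M(e)\ge\theta\tau$.
\item[(ii)] For fixed $M$ and $W$, the $t$-th largest of the $h$ numbers $x_M(U,W)$ is at most $\min\{a_M(W),\theta^t\}$.
\item[(iii)] For fixed $M$ and $U$, the $t$-th largest of the $g$ numbers $y_M(U,W)$ is at most $\min\{b_M(U),\tau^t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e=(U,W)$ have direction $i$. Choose a $k$-set $A\subseteq W$ and an $\ell$-set $B\supseteq U$ uniformly and independently. With probability $\theta\tau$ we have $i\in A\setminus B$, and then $A$ and $B$ are incomparable. Hence
\[
\sum_Mw(M)\Pr[A,B\in M\text{ and }B<_MA]\ge\theta\tau .
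\]
Suppose $B<_MA$. Every $k$-subset $A'$ of $U$ in $M$ is contained in $B$, so $A'<_MB<_MA$. Every $\ell$-superset $B'$ of $W$ in $M$ contains $A$, so $B<_MA<_MB'$. Thus $A\in\cX_M(e)$ and $B\in\cY_M(e)$. By independence, the probability in the sum is at most $x_M(e)y_M(e)$.

(ii) The bound $a_M(W)$ is immediate. The $k$-subsets of $W$ that belong to $M$ are linearly ordered by $M$, and each family $\cX_M(U,W)$ is a final segment of this order. So these $h$ families are nested. The $t$-th largest is contained in $t$ of them, so all its members contain the $t$ corresponding directions. The fraction of $k$-subsets of $W$ containing $t$ given points is $\binom kt/\binom ht\le\theta^t$.

(iii) In the same way, the families $\cY_M(U,W)$ are initial segments of one linear order. The fraction of $\ell$-supersets of $U$ omitting $t$ given points outside $U$ is $\binom mt/\binom gt\le\tau^t$.
\end{proof}

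For a quantity $\phi_M(e)$, write $\av{\phi}=\sum_Mw(M)\,\E_e\,\phi_M(e)$, where $e$ is a uniformly random edge. A uniform $k$-subset of a uniform $h$-set is a uniform $k$-set, so $\av a=\mu_k$. Likewise $\av b=\mu_\ell$.

For a nondecreasing function $\Psi$ with $\Psi(0)=0$, let
\[
S(\Psi,\theta)=\sup_{0<a\le1}\ \frac1a\sum_{t\ge1}\Psi(\min\{a,\theta^t\}).
\]
Averaging Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:three}
\av{xy}\ge\theta\tau,\qquad h\av{\Psi(x)}\le S(\Psi,\theta)\,\mu_k,\qquad g\av{\Psi(y)}\le S(\Psi,\tau)\,\mu_\ell .
\end{equation}
Write $C(\theta)$ for $S(\Psi,\theta)$ when $\Psi(x)=x^2$.

\begin{lemma}\label{lem:C}
We have $C(\theta)\le\theta/(1-\theta)$. If $\theta\le1/\sqrt3$, then $C(\theta)\le3\theta/2$.
\end{lemma}

\begin{proof}
The first bound follows from $\min\{a,\theta^t\}^2\le a\theta^t$.

For an integer $q\ge0$ and $\theta^{q+1}\le a\le\theta^q$, the expression being maximized equals
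\[
qa+\frac{\theta^{2q+2}}{(1-\theta^2)a}.
\]
This is convex in $a$, and decreasing when $q=0$. So it suffices to consider $a=\theta^q$ with $q\ge1$. For $\theta\le1/\sqrt3$, the value there is
\[
\theta^q\Bigl(q+\frac{\theta^2}{1-\theta^2}\Bigr)\le\theta\cdot3^{-(q-1)/2}\bigl(q+\tfrac12\bigr)\le\frac{3\theta}2 .
\]
The last step holds because the middle expression decreases in $q$, as $5/3<\sqrt3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}
By Cauchy--Schwarz, $\av{xy}^2\le\av{x^2}\av{y^2}$. Since $h\theta=k$ and $g\tau=m$, \eqref{eq:three} yields
\begin{equation}\label{eq:CS}
\mu_k\,\mu_\ell\ \ge\ km\cdot\frac{\theta}{C(\theta)}\cdot\frac{\tau}{C(\tau)} .
\end{equation}

Take a fractional local realizer of $\cB_n$, and let $\mu_r$ be its average load on layer $r$. Restricting it to two layers preserves the loads. We apply \eqref{eq:CS} with $1\le k=m<n/2$ and $h=\lceil n/2\rceil$. Then $h,g\ge n/2$, so $\theta,\tau\le2k/n$.

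The first assertion is trivial for $n\le3$. For $n\ge4$, take $k=\lfloor n/\sqrt{12}\rfloor$. Then $\theta,\tau\le1/\sqrt3$, and Lemma~\ref{lem:C} gives
\[
\sqrt{\mu_k\mu_{n-k}}\ge\frac{2k}3\ge\frac n{\sqrt{27}}-1 .
\]
The linear upper bound is the trivial one, $\ldim(\cB_n)\le\dim(\cB_n)=n$.

For relative dimension, use the first bound of Lemma~\ref{lem:C}. It gives
\[
\tfrac12(\mu_k+\mu_{n-k})\ge\sqrt{\mu_k\mu_{n-k}}\ge k(1-2k/n),
\]
and this also holds trivially for $k=0$ and $k=n/2$. Let $Z$ be binomial with parameters $n$ and $1/2$, and let $D=|Z-n/2|$. Putting $k=n/2-D$, we find that the average load on $\cB_n$ is
\[
\E\mu_Z\ \ge\ \E\bigl[D-2D^2/n\bigr]=\E D-\tfrac12=(1+o(1))\sqrt{n/(2\pi)} .
\]
This proves Theorem~\ref{thm:cube}.\qed

\subsection{An asymmetric bound}
When $k$ is much smaller than $m$, we replace Cauchy--Schwarz by an inequality that also uses $x\le\theta$. For $\eta>0$ and $y\ge0$, let
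\[
\psi_\eta(y)=\max_{0\le z\le1}(zy-\eta z^2)=
\begin{cases}
y^2/(4\eta),& y\le2\eta,\\
y-\eta,& y\ge2\eta .
\end{cases}
\]
This function is convex and nondecreasing, and $\psi_\eta(y)\le y^2/(4\eta)$ for all $y\ge0$.

\begin{lemma}\label{lem:master}
Let $k<h\le\ell$ and $K=\dfrac{g}{k(1-\theta)}$. For every $\eta>0$,
\begin{equation}\label{eq:master}
f\ge\frac{m}{\eta K+S(\psi_\eta,\tau)} .
\end{equation}
For every $T\ge\max\{4,\,K\ln(g/m)\}$,
\begin{equation}\label{eq:log}
f\ge\frac{m\ln(g/m)}{\ln T-\ln\ln T+1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $w$ optimal, so that $\mu_k,\mu_\ell\le f$. By Lemma~\ref{lem:key}(ii), $z=x/\theta$ lies in $[0,1]$. Hence $zy\le\eta z^2+\psi_\eta(y)$. By \eqref{eq:three} and Lemma~\ref{lem:C},
\[
m=g\tau\le g\av{zy}\le\frac{g\eta}{\theta^2}\cdot\frac{\theta f}{h(1-\theta)}+S(\psi_\eta,\tau)f=\bigl(\eta K+S(\psi_\eta,\tau)\bigr)f .
\]
This is \eqref{eq:master}.

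Now let $\eta=1/T\le1/4$ and $\nu=\ln(g/m)$, so that $\tau=e^{-\nu}$. For $0<b\le1$, comparing the sum with an integral gives
\[
\nu\sum_{t\ge1}\psi_\eta(\min\{b,\tau^t\})\le\int_0^\infty\psi_\eta(\min\{b,e^{-v}\})\,dv
=\psi_\eta(b)\ln\frac1b+\int_0^b\frac{\psi_\eta(y)}y\,dy=:I(b).
\]
For $b\le2\eta$ we have $I(b)/b=\frac b{4\eta}(\ln\frac1b+\frac12)$. This increases on $(0,2\eta]$, since $2\eta\le1/2$. So it suffices to bound $I(b)/b$ for $b\ge2\eta$. In that range, with $c=\eta\ln(1/\eta)$,
\[
\frac{I(b)}b=\ln\frac1b+1-\frac\eta b\Bigl(\frac32+\ln\frac1{2\eta}\Bigr)\le\ln\frac1b+1-\frac cb\le\ln\frac1c .
\]
The last step uses $\ln(c/b)\le c/b-1$. Thus $\nu S(\psi_\eta,\tau)\le\ln T-\ln\ln T$. Also $\nu\eta K\le1$, so \eqref{eq:log} follows from \eqref{eq:master}.
\end{proof}

\section{Constructions}

\subsection{Lexicographic orders}
We recall a standard argument; see \cite{BS} for the case $k=1$. Order $[n]$ uniformly at random, and put $X$ above $Y$ if the first point of $X\triangle Y$ lies in $X$. This is a linear extension of $P(k,\ell;n)$.

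If $X\not\subseteq Y$, then $|X\setminus Y|\ge1$ and $|Y\setminus X|\le|X\setminus Y|+s$. So $X$ is above $Y$ with probability at least $1/(s+2)$. Scaling this distribution by $s+2$ gives
\begin{equation}\label{eq:lex}
f\le s+2 .
\end{equation}

\subsection{Sampling points}
Call a weighting of ple's \emph{reversing} if, for every $k$-set $A$ and $\ell$-set $B$ with $A\not\subseteq B$, the ple's with $B<A$ have total weight at least $1$.

As in \cite{Kim}, a reversing weighting becomes a realizer at the cost of adding $2$ to every load. Indeed, add two linear extensions of weight $1$ that both put all $k$-sets below all $\ell$-sets, and that order each layer in opposite ways.

The next construction adapts the block-regular ple's of \cite{ST} to general $k$. Let $1\le r\le J$ be integers, and choose $\xi_1,\dots,\xi_J\in[n]$ uniformly and independently. Our random ple consists of
\begin{itemize}
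\item the $k$-sets that contain at least one of $\xi_1,\dots,\xi_J$, and
\item the $\ell$-sets that contain none of $\xi_1,\dots,\xi_r$.
\end{itemize}
Let $\pi(X)$ be the least $t$ with $\xi_t\in X$, or $J+1$ if there is none. Put sets with smaller $\pi$ higher. Among sets with equal $\pi$, put the $k$-sets below the $\ell$-sets, and break the remaining ties arbitrarily. Since $A\subset B$ implies $\pi(A)\ge\pi(B)$, this is a ple. It contains a given $k$-set with probability at most $J\kappa$, and a given $\ell$-set with probability $\sigma^r$.

Suppose $i\in A\setminus B$. For $1\le t\le J$, consider the event that $i$ first occurs as $\xi_t$ and that none of $\xi_1,\dots,\xi_{\max\{r,t\}}$ lies in $B$. These events are disjoint. On each of them, both $A$ and $B$ are present and $\pi(A)\le t<\pi(B)$. Hence $B<A$ with probability at least
\begin{equation}\label{eq:p}
p(r,J)=\frac1m\sum_{t=1}^J\Bigl(1-\frac1m\Bigr)^{t-1}\sigma^{\max\{r,t\}} .
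\end{equation}
Dividing the distribution by $p(r,J)$ gives a reversing weighting. Therefore
\begin{equation}\label{eq:stair}
f\le2+\frac{\max\{J\kappa,\sigma^r\}}{p(r,J)} .
\end{equation}

Let $w_r$ denote this reversing weighting when $J=r$. Since $(1-1/m)^r\le e^{-r/m}\le m/(m+r)$,
\[
p(r,r)=\sigma^r\bigl(1-(1-1/m)^r\bigr)\ge\frac{\sigma^rr}{m+r}.
\]
So the loads of $w_r$ are at most
\begin{equation}\label{eq:loads}
\frac{r\kappa}{\sigma^r}\Bigl(\frac mr+1\Bigr)\ \text{ on $k$-sets},\qquad \frac mr+1\ \text{ on $\ell$-sets}.
\end{equation}
For $k\le m$, taking $r=j$ gives
\begin{equation}\label{eq:mj}
f\le m/j+3 .
\end{equation}

To estimate $j$, put
\[
\lambda=\ln(n/m),\qquad Q=\lambda/\kappa .
\]
Then $\sigma=e^{-\lambda}$ and $\ell/n=1-e^{-\lambda}$. Together with the definition of $j$, this gives
\begin{equation}\label{eq:Q}
\lambda j\,e^{\lambda j}\le Q<\lambda(j+1)\,e^{\lambda(j+1)},\qquad
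1\le\frac Q\rho=\frac\lambda{1-e^{-\lambda}}\le1+\lambda .
\end{equation}

\section{Proof of Theorem~\ref{thm:order}}

We repeatedly use the concavity inequality $\ln(1+cu)\ge c\ln(1+u)$, valid for $0\le c\le1$ and $u\ge0$. First,
\[
m\ln(1+s/m)\ge\ln(1+s)\ge\tfrac12\ln(2+s),
\]
so $F\ge1/2$.

\subsection*{Lower bound}
Take $h=k+\lceil s/2\rceil$. Then $g-m=\lfloor s/2\rfloor+1$ lies between $s/2$ and $s$. Using $k\le m$, we get
\[
\ln\frac gm\ge\frac12\ln\Bigl(1+\frac sm\Bigr),\qquad
g\ln\frac gm\le\frac gm(g-m)\le\Bigl(1+\frac sk\Bigr)s .
\]
Also
\[
\frac1{k(1-\theta)}=\frac1k+\frac1{h-k}\le\frac{2+s/k}s .
\]
So \eqref{eq:log} applies with $T=(2+s/k)^2$. As $1-\ln\ln4<\ln2$, its denominator is at most $3\ln(2+s/k)$. Therefore $f\ge F/6$.

\subsection*{Upper bound}
If $s<k$, then also $s<m$, so $F\ge s\ln2/\ln3\ge s/2$. By \eqref{eq:lex}, $f\le2F+2$.

Suppose $s\ge k$, and let $v=\lambda(j+1)$. By \eqref{eq:Q},
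\[
e^{2v}\ge(1+v)e^v>1+\rho=2+s/k .
\]
Hence $j\ge v/(2\lambda)\ge\ln(2+s/k)/(4\lambda)$. Since $\ell\le2s$, we have $\lambda=\ln(1+\ell/m)\le2\ln(1+s/m)$. Now \eqref{eq:mj} gives $f\le8F+3$.

\subsection*{Local dimension}
Since $\ldim\ge\fldim$, only an upper bound is needed. We adapt a block construction of Lewis \cite{Lewis} to show that
\begin{equation}\label{eq:int}
\ldim(k,\ell;n)\le\frac{4m}R+3,\qquad\text{where } R=\frac{\ln(n/k)}{2+\lambda}.
\end{equation}

If $R<1$, take for each $i\in[n]$ a ple listing the $\ell$-sets that omit $i$, followed by the $k$-sets that contain $i$. This family is reversing and has loads $k$ and $m$, which proves \eqref{eq:int}.

Otherwise let $r=\lfloor R\rfloor\ge R/2$. Partition $[n]$ into at most $\lceil m/r\rceil$ blocks, each of size at most $\lceil r/\sigma\rceil$. For each $\ell$-set $B$, partition $[n]\setminus B$ into \emph{pieces} of size at most $r$, each lying inside one block. This can be done with at most $m/r+\lceil m/r\rceil\le2m/r+1$ pieces.

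For each set $X$ that occurs as a piece, take one ple listing the $\ell$-sets that have $X$ as a piece, followed by the $k$-sets that meet $X$. This family is reversing, and each $\ell$-set has load at most $2m/r+1$.

A point shares its block with $N\le r/\sigma$ other points. So the number of sets $X$ containing it is at most
\[
\sum_{t=0}^{r-1}\binom Nt\le\sigma^{1-r}(1+\sigma)^N\le\sigma^{1-r}e^r .
\]
Each $k$-set therefore has load at most
\[
k\sigma^{1-r}e^r=m\kappa e^{r(1+\lambda)}\le me^{-r}\le m/r .
\]
Adding the two linear extensions proves \eqref{eq:int}.

Finally, let $s\ge\gamma n$. Then $\lambda\ge\ell/n\ge\gamma$ and $\ln(1+s/m)\ge\ln(1+\gamma\ell/m)\ge\gamma\lambda$. Also $n/k\ge2+s/k$. So $m/R\le(1+2/\gamma)\gamma^{-1}F$, as required.\qed

\section{Proof of Theorem~\ref{thm:sharp}}

We have $s\ge\rho-1\to\infty$ and $m\to\infty$. For each fixed $m_0$, eventually $F\ge m_0\ln(1+s/m_0)/\ln(2+s)$, and the right side tends to $m_0$. Hence $f\to\infty$ by Theorem~\ref{thm:order}.

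Put $L=\ln\rho$ and $\eps=\rho^{-1/2}$. Take $h=\lceil\sqrt{k\ell}\,\rceil=\lceil\eps\ell\rceil$. Then $k<h\le\ell$, $\theta\le\eps$, and $m+(1-\eps)\ell\le g\le n$. It follows that
\begin{equation}\label{eq:params}
(1-\eps)\lambda\le\ln(g/m)\le\lambda,\qquad K\le\frac1{(1-\eps)\kappa},\qquad\tau\sim\sigma .
\end{equation}
Since $Q\ge\rho\to\infty$, we may apply \eqref{eq:log} with $T=Q/(1-\eps)$. This gives
\begin{equation}\label{eq:lowQ}
f\ge\frac{(1-\eps)\,m\lambda}{\ln Q-\ln\ln Q+1+o(1)} .
\end{equation}
Once $Q\ge e$, \eqref{eq:Q} also gives
\begin{equation}\label{eq:jQ}
\lambda j\le\ln Q,\qquad\lambda(j+1)\ge\ln Q-\ln\ln Q .
\end{equation}

\subsection*{Part (a)}
By passing to subsequences, we may assume that either $j\to\infty$, or $j$ is constant and $\delta$ converges.

If $j\to\infty$, then $\lambda j\sim\ln Q$ by \eqref{eq:jQ}. So \eqref{eq:mj} and \eqref{eq:lowQ} give
\begin{equation}\label{eq:jlarge}
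f\sim\frac{m\lambda}{\ln Q}\sim\frac mj\sim\frac m{j+\delta}.
\end{equation}

Now let $j$ be constant. Then $\lambda\to\infty$ by \eqref{eq:jQ}, so $\sigma,\tau\to0$.

For the lower bound, use \eqref{eq:master} with $\eta=\tau^{j+1}/(j+1)$. By \eqref{eq:params}, $\eta K\le\delta+o(1)$. We claim that $S(\psi_\eta,\tau)\le j+o(1)$.

Note that $\tau^{j+1}=(j+1)\eta\ge2\eta$, so $\psi_\eta(\tau^{j+1})=j\eta$. Consider the first $j+1$ terms of $\sum_t\psi_\eta(\min\{b,\tau^t\})$.
\begin{itemize}
\item If $b\ge\tau^{j+1}$, their sum is at most $j(b-\eta)+j\eta=jb$.
\item If $b<\tau^{j+1}$, convexity gives $\psi_\eta(b)\le jb/(j+1)$, so their sum is again at most $jb$.
\end{itemize}
The remaining terms sum to at most
\[
\sum_{t\ge j+2}\frac{b\tau^t}{4\eta}=b\cdot\frac{(j+1)\tau}{4(1-\tau)} .
\]
This proves the claim, and so $f\ge m/(j+\delta+o(1))$.

For the upper bound, \eqref{eq:mj} suffices if $\delta\to0$. Otherwise $\sigma/\delta\to0$. In that case use the convex combination
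\[
\frac{j(1-\delta)}{j+\delta}\,w_j+\frac{(j+1)\delta}{j+\delta}\,w_{j+1},
\]
which is reversing. By \eqref{eq:loads}, its load on an $\ell$-set is at most $m/(j+\delta)+1$. We have $j\kappa/\sigma^j\le\sigma/\delta$ and $(j+1)\kappa/\sigma^{j+1}=1/\delta$. So its load on a $k$-set is at most
\[
\frac\sigma\delta(m+1)+\frac{m+j+1}{j+\delta}=(1+o(1))\frac m{j+\delta}.
\]
Adding the two linear extensions proves (a).

\subsection*{Part (b)}
If $\lambda=o(L)$, then $\ln Q\sim L$ by \eqref{eq:Q}, and $j\to\infty$ by \eqref{eq:jQ}. Now apply \eqref{eq:jlarge}.

\subsection*{Part (c)}
Here $\lambda\to0$, $Q\sim\rho$ and $m\lambda\sim\ell\ge\rho$. Since $\eps L\to0$, the lower bound follows from \eqref{eq:lowQ}.

For the upper bound, apply \eqref{eq:stair} with
\[
r=\lfloor(L-\ln L)/\lambda\rfloor,\qquad J=\lfloor L/\lambda\rfloor .
\]
Eventually $1\le r\le J$, and $J\kappa\le L/Q\le L/\rho\le\sigma^r$. By \eqref{eq:p},
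\[
\frac{m\lambda\,p(r,J)}{\sigma^r}\ \ge\ \Bigl(1-\frac Jm\Bigr)\Bigl(\lambda r+\frac\lambda{e^\lambda-1}\bigl(1-\sigma^{J-r}\bigr)\Bigr).
\]
We have $\lambda r=L-\ln L+o(1)$, $\sigma^{J-r}\sim1/L\to0$, and $J/m=O(L/\rho)=o(1/L)$. So the right side equals $L-\ln L+1+o(1)$, and
\[
f\le2+\frac{m\lambda}{L-\ln L+1+o(1)} .
\]
Since $m\lambda/L^2\to\infty$, the additive $2$ is absorbed in the $o(1)$. This proves (c).

To deduce \eqref{eq:FLD}, choose for each pair $(k,d)$ an integer $n\ge d^2$ so large that $\fldim(k,d;n)$ is within $1$ of $\FLD(k,d)$ and $m\lambda$ is within $1$ of $d$. Then apply (c). Both errors are absorbed because $d/L^2\to\infty$.\qed

\section{Proof of Proposition~\ref{prop:rate}}

The upper bound follows from monotonicity. For the lower bound, let $w$ be an optimal fractional local realizer of $P(1,d;n)$, and let $N>d$.

Choose a uniformly random map $\varphi\colon[N]\to[n]$. Define an order-preserving map $\Phi\colon P(1,d;N)\to P(1,d;n)$ as follows. It sends $\{u\}$ to $\{\varphi(u)\}$. It sends a $d$-set $B$ to the first $d$-set containing $\varphi(B)$, in a fixed enumeration.

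In each ple, replace every element by its preimages under $\Phi$, listed in uniformly random order. The result is a ple of $P(1,d;N)$. Let $w'$ be the expected resulting weighting. Its loads are at most $\fldim(1,d;n)$. We check the requirements of a realizer.
\begin{itemize}
\item Every element has load at least $2$ under $w$, because it is incomparable with some other element. So the same holds under $w'$.
\item Every singleton is below every $d$-set with weight at least $1$, because this holds for their images.
\item Two distinct elements of the same layer occur in each order with weight at least $1$. If their images differ, this is inherited from $w$. If their images coincide, each order receives half the load of the common image.
\item If $u\notin B$, then $\varphi(u)$ is independent of $\Phi(B)$, so it lies outside $\Phi(B)$ with probability $1-d/n$. Hence $B<\{u\}$ with weight at least $1-d/n$.
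\end{itemize}
Thus $w'/(1-d/n)$ is a fractional local realizer, and $(1-d/n)\fldim(1,d;N)\le\fldim(1,d;n)$. Letting $N\to\infty$ completes the proof.\qed

\end{document}
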